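\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def \cA{{\mathcal A}}
\def \cC{{\mathcal C}}
\def \cF{{\mathcal F}}
\def \cJ{{\mathcal J}}
\def \cL{{\mathcal L}}
\def \cO{{\mathcal O}}
\def \E{\mathsf{E}}
\def \P{\mathsf{P}}
\def \OE{{\overline \E}}
\def \OP{{\overline \P}}
\def \eps{\varepsilon}
\def \XX{{\widehat X}}
\def \pp{{\widehat \pi}}
\def \DD{{\widehat D}}
\def \up{{\underline \pi}}
\def \one{\mathds{1}}

\title[Dividends with partial information via time reversal]{Optimal dividends with partial information \\ via time reversal of reflecting Brownian motion}
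\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of De Angelis' solution of the dividend problem for a Brownian motion with an unobserved, two-valued drift. His theorem says that the marginal value of cash is the value of a stopping problem for a reflecting diffusion with creation, and that the stopping boundary is an optimal dividend barrier. We show by time reversal that the payoff of \emph{every} dividend strategy is an integral of payoffs of explicit stopping times. For the barrier strategy these stopping times are the optimal ones, and the theorem follows under its original assumptions. The argument needs no differential equation, no smooth fit and no verification theorem. Smoothness of the value function is deduced afterwards.
\end{abstract}

\maketitle

\section{Introduction}

We consider a firm whose revenues follow a Brownian motion $X$ with drift $\mu$. Its manager pays dividends until the cash reserve is exhausted and wants to maximise their expected discounted sum. She knows that $\mu$ equals either $\mu_0<0$ or $\mu_1>0$, but she can find out which only by watching $X$. Her decisions therefore depend on two quantities: the reserve $x$ and the probability $\pi$ that she currently assigns to the good drift.

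When the drift is known and positive, it is optimal to pay out whatever exceeds a constant level $a^*$ (see \cite{JS,RS}). De Angelis \cite{DeA} proved that under partial information this level is replaced by a non-decreasing function $d(\pi)$ of the belief. He identified $d$ as the boundary of an optimal stopping problem, and showed that the value $U$ of that problem and the value $V$ of the firm are related by
\begin{equation}\label{link}
V(x,\pi)=\int_0^xU(\zeta,\pi)\,d\zeta .
\end{equation}
This is the main result of that paper \cite[Thm.~6.5]{DeA} (we use the numbering of the arXiv text). Our purpose is to prove it directly.

\subsection{Background and outline of the proof}
Links between singular control and optimal stopping go back to Bather and Chernoff \cite{BC}. In the absence of default they can be proved by comparing paths and cutting a control into a family of stopping times, as in Karatzas and Shreve \cite{KS84} and El Karoui and Karatzas \cite{ElKK}. Default obstructs this method, because the time horizon then depends on the control. De Angelis and Ekstr\"om \cite{DeAE} discovered that a link survives if the stopped process is reflected at zero and its reward grows with the local time there (`creation'). The idea was developed further in \cite{DeA,BDFG,DEO}. In these papers the stopping problem is guessed by differentiating the Hamilton--Jacobi--Bellman (HJB) equation, and the guess is confirmed by verification. The case $\mu_1=-\mu_0$ of our model can also be solved by an explicit construction, due to D\'ecamps and Villeneuve (see \cite{DV} and the discussion in \cite{DeA}).

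For general drifts the only proof that we know is the one in \cite{DeA}. It obtains \eqref{link} after establishing continuity of the boundary, its regularity in the sense of diffusions, the $C^1$ property of $U$, an oblique boundary condition at zero and a formula for $V_{\pi\pi}$. Several of these steps split into cases according to the sign of $\mu_0+\mu_1$.

Our proof has three steps and treats all cases together. Let $B$ be a standard Brownian motion, let $A^\zeta$ be the push needed to keep $\zeta+B$ non-negative, and set $Z^\zeta=B+2A^\zeta$.
\begin{itemize}
\item[(i)] Under Wiener measure both problems have the same gain function $G$, a discounted likelihood. It is evaluated along $B$ in the dividend problem and along $Z^\zeta$ in the stopping problem. This accounts for both the oblique reflection and the creation.
\item[(ii)] Apply a dividend strategy $D$ to the path $Z^\zeta$, and stop when the total payout reaches $x-\zeta+A^\zeta$. The payoff of $D$ is exactly the integral over $\zeta\in(0,x)$ of the payoffs of these stopping times (Proposition \ref{prop:dual}). Hence `$\le$' holds in \eqref{link}.
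\item[(iii)] A one-step comparison shows that $U$ is non-increasing in $x$, so that the stopping set is $\{x\ge d(\pi)\}$. For the barrier strategy at $d$, the stopping times in (ii) are the entry times to this set. Hence equality holds.
\end{itemize}

Step (ii) rests on a known property of $Z^\zeta$, Lemma \ref{lem:rev}, whose short proof we include. It is the driftless form of the Brownian Burke theorem of Harrison and Williams \cite{HW} (see also O'Connell and Yor \cite{OY}), and it is closely related to Pitman's $2M-X$ theorem \cite{Pi}. Proving such statements by reversibility is an idea of Reich \cite{Re}, which was applied to Pitman's theorem in \cite{HMO}. The picture of a hidden point, uniformly distributed in an observed random interval, comes from Rogers and Pitman \cite{RP} and Diaconis and Fill \cite{DF}. The use of these ideas in the dividend problem appears to be new. Apart from standard stochastic calculus, our proof of the main theorem uses only the general existence theorem of optimal stopping.

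Section \ref{sec:setting} formulates the two problems. Section \ref{sec:dual} turns dividend strategies into stopping times, Section \ref{sec:stop} studies the stopping problem, and Section \ref{sec:solution} contains the main theorem. Section \ref{sec:fine}, which is not needed for that theorem, recovers the further conclusions of \cite{DeA}: the limits of $d$, the smoothness of $V$ and the HJB equation.

\section{Setting}\label{sec:setting}

Fix $\sigma,\rho>0$ and $(x,\pi)\in\overline\cO$, where $\cO:=(0,\infty)\times(0,1)$. The revenues are $X_t=x+\mu t+\sigma\beta_t$, where $\beta$ is a Brownian motion and $\mu$ is an independent random variable with $\P(\mu=\mu_1)=\pi=1-\P(\mu=\mu_0)$. The manager's belief is $\pi_t:=\P(\mu=\mu_1\,|\,X_s,\,s\le t)$.

A dividend strategy is a non-decreasing, right-continuous process $D$, adapted to the filtration of $X$, with $D_{0-}=0$. The reserve is $X^D:=X-D$ and the default time is $\gamma^D:=\inf\{t\ge0:X^D_t\le0\}$. The strategy is admissible, written $D\in\cA$, if a.s.\ $D_t-D_{t-}\le X^D_{t-}$ for all $t\le\gamma^D$. In that case $X^D_{\gamma^D}=0$ on $\{\gamma^D<\infty\}$. The value of the firm is
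\[
V(x,\pi):=\sup_{D\in\cA}\cJ(x,\pi;D),\qquad \cJ(x,\pi;D):=\E\Big[\int_{[0,\gamma^D]}e^{-\rho t}dD_t\Big].
\]

To state the stopping problem of \cite{DeA}, set
\[
\hat\mu:=\mu_1-\mu_0,\qquad m(\pi):=\mu_0+\hat\mu\pi,\qquad \kappa:=\frac{\mu_0^2-\mu_1^2}{2\sigma^2}.
\]
Given a Brownian motion $W$, consider the system
\begin{equation}\label{SDE}
d\XX_t=m(\pp_t)dt+\sigma dW_t+dA_t,\qquad d\pp_t=\tfrac{\hat\mu}{\sigma}\pp_t(1-\pp_t)\big(dW_t+\tfrac2\sigma dA_t\big),
\end{equation}
started from $(x,\pi)$. Here $\XX\ge0$, and $A$ is continuous and non-decreasing, starts from $0$ and grows only when $\XX=0$. Define
\begin{equation}\label{U}
U(x,\pi):=\sup_\tau\E\Big[\exp\Big(\frac{2}{\sigma^2}\int_0^\tau m(\pp_t)dA_t-\rho\tau\Big)\Big],
\end{equation}
where $\tau$ runs over the finite stopping times of $W$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $\mu_0<0<\mu_1$ and $\kappa\le\rho$.
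\end{assumption}

This is exactly the hypothesis of \cite{DeA} (Assumptions 2.2 and 5.1 there). Indeed $\kappa\le0$ if $\mu_0+\mu_1\ge0$, and otherwise $\kappa=\hat\mu|\mu_0+\mu_1|/(2\sigma^2)$. Dividing $x,X,D,\XX,A,\mu_0,\mu_1$ by $\sigma$ leaves $U$ and $\kappa$ unchanged and divides $V$ by $\sigma$. So \emph{from now on we take $\sigma=1$}.

We work on the space $\Omega$ of continuous paths starting at $0$. We denote by $B$ the coordinate process, by $(\cF_t)$ its right-continuous natural filtration and by $\OP$ the Wiener measure. Set
\begin{gather*}
L^\pi(t,z):=(1-\pi)e^{\mu_0z-\mu_0^2t/2}+\pi e^{\mu_1z-\mu_1^2t/2},\\
G^\pi(t,z):=e^{-\rho t}L^\pi(t,z),\qquad p^\pi(t,z):=\frac{\pi e^{\mu_1z-\mu_1^2t/2}}{L^\pi(t,z)}.
\end{gather*}
Write $\ell(\pi):=\ln(\pi/(1-\pi))\in[-\infty,\infty]$ for the log-odds. Direct calculation gives
\begin{gather}
\ell(p^\pi(t,z))=\ell(\pi)+\hat\mu z+\kappa t,\qquad G^\pi(t+s,z+w)=G^\pi(t,z)\,G^{p^\pi(t,z)}(s,w),\label{flow}\\
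L^\pi_t+\tfrac12L^\pi_{zz}=0,\qquad L^\pi_z=m(p^\pi)L^\pi.\label{heat}
\end{gather}

On $\cF_t$, the law of $X-x$ has density $L^\pi(t,B_t)>0$ with respect to $\OP$, and this density is a martingale. By Bayes' formula $\pi_t=p^\pi(t,X_t-x)$. A strategy is a functional of $X-x$, so we regard it as an adapted process on $\Omega$, choosing a version that is non-decreasing and right-continuous along every path. Thus $X^D=x+B-D$ and
\begin{equation}\label{J}
\cJ(x,\pi;D)=\OE\Big[\int_{[0,\gamma^D]}G^\pi(t,B_t)\,dD_t\Big].
\end{equation}
We write $D_t(Z)$, $X^D_t(Z)$ and $\gamma^D(Z)$ for these functionals evaluated along another path $Z$.

\section{From dividend strategies to stopping times}\label{sec:dual}

Let $M_t:=\max_{s\le t}(-B_s)$ and, for $\zeta\ge0$, define
\[
A^\zeta_t:=(M_t-\zeta)^+,\qquad \XX^\zeta_t:=\zeta+B_t+A^\zeta_t,\qquad Z^\zeta_t:=B_t+2A^\zeta_t .
\]
By the classical results of Skorokhod and L\'evy \cite[Sec.~3.6]{KS}, under $\OP$ the process $\XX^\zeta$ is a reflecting Brownian motion started at $\zeta$, and a.s.
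\begin{equation}\label{lt}
A^\zeta_s=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^s\one_{\{\XX^\zeta_u<\eps\}}du\qquad\text{for all $s\ge0$}.
\end{equation}

\begin{lemma}\label{lem:rev}
Let $t\ge0$ and let $\Psi\ge0$ be $\cF_t\otimes\mathcal B([0,\infty))$-measurable. Then
\[
\int_0^\infty\OE\big[\Psi(Z^\zeta,\XX^\zeta_t)\big]d\zeta=\int_0^\infty\OE\big[\Psi(B,\xi)\big]d\xi .
\]
\end{lemma}
\begin{proof}
We use the measure $d\zeta\otimes\OP$ and drop the superscript $\zeta$. Reflecting Brownian motion has a symmetric transition density, so $(\XX_s)_{s\le t}$ and $(\XX_{t-s})_{s\le t}$ have the same law. By \eqref{lt}, the pair
\[
\big(\zeta,(B_s)_{s\le t}\big)=\big(\XX_0,(\XX_s-\XX_0-A_s)_{s\le t}\big)
\]
is a measurable function of the first path. Applied to the reversed path, formula \eqref{lt} returns $A_t-A_{t-s}$. Since $Z=\XX+A-\zeta$, the same function therefore returns $(\XX_t,(Z_{t-s}-Z_t)_{s\le t})$. So the law of this pair is the product of Lebesgue measure and Wiener measure. The latter is invariant under reversal of increments, and so $(\XX_t,(Z_s)_{s\le t})$ has the same product law.

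This proves the claim with $\sigma(B_s,s\le t)$ in place of $\cF_t$. The two $\sigma$-fields differ only by $\OP$-null sets of $\cF_t$. By the claim at time $t+1$, the path $Z^\zeta$ a.s.\ avoids such a set for a.e.\ $\zeta$.
\end{proof}

Given $x>0$ and $D\in\cA$, we introduce the stopping times
\begin{equation}\label{tauz}
\tau_\zeta:=\inf\{t\ge0:D_t(Z^\zeta)\ge K^\zeta_t\},\qquad\text{where}\quad K^\zeta_t:=x-\zeta+A^\zeta_t=x+Z^\zeta_t-\XX^\zeta_t.
\end{equation}
Note that $\tau_\zeta=0$ for $\zeta\ge x$. One may think of $\XX^\zeta$ as the height of a marked unit of cash within the reserve. Dividends are taken from the top, and $\tau_\zeta$ is the time at which the marked unit is paid out. In what follows, rewards are set to zero at time $+\infty$.

\begin{proposition}\label{prop:dual}
For all $x>0$, $\pi\in[0,1]$ and $D\in\cA$ we have
\begin{equation}\label{dual}
\cJ(x,\pi;D)=\int_0^x\OE\big[G^\pi(\tau_\zeta,Z^\zeta_{\tau_\zeta})\big]d\zeta .
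\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1}. (\emph{A pathwise identity}.) We write $\gamma=\gamma^D$ and claim that
\begin{equation}\label{event}
\{\tau_\zeta>t\}=\big\{\gamma(Z^\zeta)>t,\ \XX^\zeta_t<X^D_t(Z^\zeta)\big\}.
\end{equation}
Drop the superscript $\zeta$ and evaluate $D$ along $Z$. By right-continuity, the left-hand event says that $D_s<K_s$ for all $s\le t$. The right-hand event says that $D_u<x+Z_u$ for all $u\le t$ and that $D_t<K_t$. The first condition implies the second because $K\le x+Z$.

Conversely, assume the second condition and let $s\le t$. If $\XX$ has no zero in $[s,t]$, then $K_s=K_t>D_t\ge D_s$. Otherwise let $u$ be its first zero in $[s,t]$. Then $K_s=K_u=x+Z_u>D_u\ge D_s$. This proves \eqref{event}.

\emph{Step 2}. (\emph{Integration in $\zeta$}.) For $F\in\cF_t$, Lemma \ref{lem:rev} and \eqref{event} give
\begin{equation}\label{surv}
\int_0^x\OP\big(Z^\zeta\in F,\ \tau_\zeta>t\big)d\zeta=\OE\big[\one_F\one_{\{\gamma>t\}}X^D_t\big]=\OE\big[\one_FX^D_{t\wedge\gamma}\big].
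\end{equation}
Take $s<t$ and $F\in\cF_s$, and subtract \eqref{surv} at time $t$ from \eqref{surv} at time $s$. Since $X^D=x+B-D$, optional sampling for $B$ yields
\[
\int_0^x\OP\big(Z^\zeta\in F,\ s<\tau_\zeta\le t\big)d\zeta=\OE\big[\one_F(D_{t\wedge\gamma}-D_{s\wedge\gamma})\big].
\]
The two sides define measures on $(0,\infty)\times\Omega$ that are finite and equal on the sets $(s,t]\times F$. These sets form a $\pi$-system generating the predictable $\sigma$-field. Hence the two measures give the same integral to the continuous adapted process $G^\pi(t,B_t)$.

It remains to compare the contributions of time zero, where $G^\pi(0,0)=1$. By \eqref{surv} we have $\int_0^x\OP(\tau_\zeta=0)d\zeta=x-\OE[X^D_0]=\OE[D_0]$. In view of \eqref{J}, this proves \eqref{dual}.
\end{proof}

\section{The stopping problem}\label{sec:stop}

\subsection{A change of measure}
We first check that the integrand in \eqref{dual} is a payoff for problem \eqref{U}.

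\begin{lemma}\label{lem:girs}
For $(x,\pi)\in\overline\cO$ we have
\begin{equation}\label{UG}
U(x,\pi)=\sup_\tau\OE\big[G^\pi(\tau,Z^x_\tau)\big],
\end{equation}
where $\tau$ runs over all $(\cF_t)$-stopping times with values in $[0,\infty]$.
\end{lemma}
\begin{proof}
Given a solution of \eqref{SDE}, put $B:=W+\int_0^\cdot m(\pp_s)ds$ and build $A^x,\XX^x,Z^x$ from this path. Skorokhod's lemma gives $(\XX,A)=(\XX^x,A^x)$. For $\pi\in(0,1)$, It\^o's formula gives $d\ell(\pp_t)=\hat\mu\,dZ^x_t+\kappa\,dt$. So $\pp_t=p^\pi(t,Z^x_t)$, and this is also true for $\pi\in\{0,1\}$. Thus \eqref{SDE} is equivalent to
\[
dB_t=m\big(p^\pi(t,Z^x_t)\big)dt+dW_t .
\]
The drift is bounded and is a Lipschitz functional of the path of $B$. Hence there is a unique strong solution, and $B$ and $W$ generate the same filtration.

By Girsanov's theorem, the density of the law of $B$ with respect to $\OP$ on $\cF_t$ is
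\[
\exp\Big(\int_0^tm(\pp_s)dB_s-\frac12\int_0^tm(\pp_s)^2ds\Big)=L^\pi(t,Z^x_t)\exp\Big(-2\int_0^tm(\pp_s)dA_s\Big).
\]
The equality follows from It\^o's formula for $\ln L^\pi(t,Z^x_t)$ and \eqref{heat}. So the payoffs in \eqref{U} and \eqref{UG} agree for bounded $\tau$. By Fatou's lemma, bounded stopping times suffice in both suprema.
\end{proof}

From now on we work under $\OP$, with $\pp_t:=p^\pi(t,Z^x_t)$.

\subsection{Existence of an optimal stopping time}
For $z\in[B_t,B_t+2M_t]$, and in particular for $z=Z^x_t$, the quantities $G^\pi$, $|\partial_\pi G^\pi|$ and $|G^\pi_z|/\hat\mu$ at $(t,z)$ are bounded by
\[
\Gamma_t:=e^{-\rho t}\big(e^{\mu_0B_t-\mu_0^2t/2}+e^{\mu_1(B_t+2M_t)-\mu_1^2t/2}\big).
\]

\begin{lemma}\label{lem:int}
The variable $\Gamma:=\sup_t\Gamma_t$ is integrable, and $\Gamma_t\to0$ a.s.\ as $t\to\infty$. Consequently $U$ is bounded and Lipschitz on $\overline\cO$.
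\end{lemma}
\begin{proof}
Let $\eps=\rho/(4\mu_1)$. The variable $N:=\sup_s(-B_s-(\mu_1+\eps)s)$ is exponential with rate $2(\mu_1+\eps)$. Changing the drift of $B$ to $\mu_1$ gives
\[
\OE[\Gamma_n]=e^{-\rho n}\Big(1+\OE\big[e^{2\mu_1\max_{s\le n}(-B_s-\mu_1s)}\big]\Big)\le e^{-\rho n}\Big(1+\OE\big[e^{2\mu_1(N+\eps n)}\big]\Big)\le Ce^{-\rho n/2}.
\]
For $t\in[n,n+1]$ we have $\Gamma_t\le\Gamma_n\exp(3\hat\mu\max_{s\le1}|B_{n+s}-B_n|)$. The last factor is independent of $\cF_n$, and its mean is finite and does not depend on $n$. Hence $\sum_n\sup_{[n,n+1]}\Gamma_t$ is integrable, which proves the first two claims. The last one follows from \eqref{UG} and $|Z^x-Z^{x'}|\le2|x-x'|$.
\end{proof}

We use the following standard result (see \cite[Ch.~3]{Sh} or \cite[Sec.~2]{PS}). Let $\xi$ be a continuous Feller process and let $g\ge0$ be continuous. Suppose that from every starting point $\sup_tg(\xi_t)$ is integrable and $g(\xi_t)\to0$ a.s., and that $u:=\sup_\tau\E[g(\xi_\tau)]$ is a continuous function of the starting point. Then $\tau_*:=\inf\{t\ge0:u(\xi_t)=g(\xi_t)\}$ is optimal and $u(\xi_{t\wedge\tau_*})$ is a martingale.

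Take $\xi_t=(t,Z^x_t,\XX^x_t)$ and $g=G^\pi$. By \eqref{flow} we have $u(\xi_t)=G^\pi(t,Z^x_t)\,U(\XX^x_t,\pp_t)$, and Lemma \ref{lem:int} supplies the hypotheses. Therefore
\[
\tau_*=\tau_*(x,\pi):=\inf\{t\ge0:U(\XX^x_t,\pp_t)=1\}
\]
is optimal in \eqref{UG}, and the martingale $u(\xi_{t\wedge\tau_*})$ is dominated by a multiple of $\Gamma$.

Now start from $(x+\delta,\pi')$, with $x\ge0$ and $\delta>0$. Let $T:=\inf\{t\ge 0:B_t=-\delta\}$ and $\nu:=\tau_*(x+\delta,\pi')\wedge T$. There is no reflection before $T$, so optional sampling gives
\begin{equation}\label{DP}
U(x+\delta,\pi')=\OE\Big[L^{\pi'}(\nu,B_\nu)\,e^{-\rho\nu}\Big(\one_{\{\nu<T\}}+\one_{\{\nu=T\}}U\big(x,p^{\pi'}(T,-\delta)\big)\Big)\Big].
\end{equation}

\subsection{Shape of the stopping set}
The condition $\kappa\le\rho$ enters the proof of the main theorem only through part (ii) of the next result.

\begin{proposition}\label{prop:mono}
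Let $x\ge0$.
\begin{itemize}
\item[(i)] We have $U(x,0)=1$, and $1\le U(x,\pi)\le U(x,q)\le(q/\pi)\,U(x,\pi)$ for $0<\pi\le q\le1$.
\item[(ii)] If $\delta>0$ and $\ell(\pi')\le\ell(\pi)+\hat\mu\delta$, then $U(x+\delta,\pi')\le U(x,\pi)$. In particular $U$ is non-increasing in $x$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Taking $\tau=0$ gives $U\ge1$. Since $\mu_0<0$ and $Z^x\ge B$, the process $G^0(t,Z^x_t)$ is bounded by the positive martingale $L^0(t,B_t)$, and so $U(x,0)=1$. As in \cite{DeA}, $U(x,\cdot)$ is a supremum of affine functions. It is thus convex with a minimum at $0$, hence non-decreasing. The last inequality follows from $G^q\le(q/\pi)G^\pi$.

(ii) We may assume $\pi>0$. Define $q$ by $\ell(q)=\ell(\pi)+\rho T$, so that $\pi\le q\le\pi e^{\rho T}$. By \eqref{flow} and $\kappa\le\rho$ we have $p^{\pi'}(T,-\delta)\le q$. Part (i) then gives
\[
e^{-\rho T}U\big(x,p^{\pi'}(T,-\delta)\big)\le e^{-\rho T}(q/\pi)\,U(x,\pi)\le U(x,\pi).
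\]
Since also $e^{-\rho\nu}\le1\le U(x,\pi)$, the right-hand side of \eqref{DP} is at most $U(x,\pi)\,\OE[L^{\pi'}(\nu,B_\nu)]$. The last expectation is at most $1$.
\end{proof}

\begin{corollary}\label{cor:d}
The function $d(\pi):=\inf\{x\ge0:U(x,\pi)=1\}$ is finite and non-decreasing on $[0,1]$, and $\{U=1\}=\{(x,\pi)\in\overline\cO:x\ge d(\pi)\}$. It is continuous on $(0,1)$, with
\begin{equation}\label{lip}
d(\pi')\le d(\pi)+\big(\ell(\pi')-\ell(\pi)\big)/\hat\mu\qquad\text{for $0<\pi<\pi'<1$}.
\end{equation}
\end{corollary}
\begin{proof}
Everything except finiteness follows from Proposition \ref{prop:mono} and continuity of $U$. Suppose that $d(\pi)=\infty$. If $\pi\in(0,1)$, then $d=\infty$ on all of $(0,1)$, by monotonicity and \eqref{lip}. If $\pi\in\{0,1\}$, then $\pp$ is constant. In both cases $\tau_*(x,\pi)=\infty$, and optimality gives $U(x,\pi)=0$, a contradiction.
\end{proof}

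\section{Solution of the dividend problem}\label{sec:solution}

We can now prove \cite[Thm.~6.5]{DeA}.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let $U$ be given by \eqref{U} and let $d$ be its stopping boundary. Then for all $(x,\pi)\in\overline\cO$
\[
V(x,\pi)=\int_0^xU(\zeta,\pi)\,d\zeta,
\]
and $\DD_t:=\sup_{0\le s\le t}\big[X_s-d(\pi_s)\big]^+$ is an optimal dividend strategy.
\end{theorem}
\begin{proof}
The case $x=0$ is trivial, so let $x>0$. By Proposition \ref{prop:dual} and Lemma \ref{lem:girs},
\begin{equation}\label{ub}
\cJ(x,\pi;D)\le\int_0^xU(\zeta,\pi)\,d\zeta\qquad\text{for every $D\in\cA$}.
\end{equation}

The belief either stays in $(0,1)$ or is constant, so $s\mapsto d(\pi_s)$ is continuous. Thus $\DD$ is continuous apart from an initial payment $[x-d(\pi)]^+\le x$, and $\DD\in\cA$.

Fix $\zeta\in(0,x)$ and write $\tau_*=\tau_*(\zeta,\pi)$ and $\pp_s=p^\pi(s,Z^\zeta_s)$. Since $x+Z^\zeta=K^\zeta+\XX^\zeta$, we have
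\[
\DD_t(Z^\zeta)=\max_{s\le t}\big[K^\zeta_s+\XX^\zeta_s-d(\pp_s)\big]^+ .
\]
The process $K^\zeta$ is positive and non-decreasing. If $t<\tau_*$, then $\XX^\zeta_s<d(\pp_s)$ for all $s\le t$, and so $\DD_t(Z^\zeta)<K^\zeta_t$. If $t=\tau_*<\infty$, then $\XX^\zeta_t\ge d(\pp_t)$, and so $\DD_t(Z^\zeta)\ge K^\zeta_t$. Hence the stopping time \eqref{tauz} associated with $\DD$ is the optimal time $\tau_*(\zeta,\pi)$. By Proposition \ref{prop:dual}, equality holds in \eqref{ub} for $D=\DD$.
\end{proof}

\section{Fine properties of the boundary and of the value function}\label{sec:fine}

The proof of the main theorem is complete. We now derive the properties of $d$ and $V$ that accompany it in \cite{DeA}.

\subsection{The boundary}
We need a sharper use of \eqref{DP}. Let $c:=(1+2|\mu_0|)^{-1}$.

\begin{lemma}\label{lem:wait}
Let $x\ge0$, $\pi'\in(0,1)$, $\delta\in(0,1]$ and $r\in(0,\rho]$. If
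\[
U\big(x,p^{\pi'}(t,-\delta)\big)\le(1+cr\delta^2)e^{(\rho-r)t}\qquad\text{for all $t\ge0$},
\]
then $d(\pi')\le x+\delta$.
\end{lemma}
\begin{proof}
Let $f(z):=1+cr\min(z,0)^2$. For $z\ge-\delta$, $z\ne0$, and any $q\in[0,1]$ we have
\[
\tfrac12f''(z)+m(q)f'(z)\le cr(1+2|\mu_0|\delta)\le rf(z).
\]
By \eqref{heat} and It\^o's formula, $e^{-rt}L^{\pi'}(t,B_t)f(B_t)$ is then a positive supermartingale up to time $T$, and it starts from $1$. Its value at $\nu$ dominates the integrand in \eqref{DP}. Hence $U(x+\delta,\pi')\le1$.
\end{proof}

When $\mu=\mu_1$ is known, there is $a^*\in(0,\infty)$ such that $V_x(x,1)>1$ for $x<a^*$ and $V_x(x,1)=1$ for $x\ge a^*$ (see \cite{JS,RS}).

\begin{proposition}\label{prop:d}
The boundary $d$ is continuous on $[0,1]$, with $d(0)=0$ and $d(1)=a^*$. Moreover, for $\pi,\pi'\in(0,1)$ and $\delta\in(0,1]$,
\begin{equation}\label{hold}
\ell(\pi')\le\ell(\pi)+\hat\mu\delta+\ln(1+c\rho\pi\delta^2)\quad\Longrightarrow\quad d(\pi')\le d(\pi)+\delta .
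\end{equation}
\end{proposition}
\begin{proof}
Theorem \ref{thm:main} with $\pi=1$ gives $d(1)=a^*$. Since $d$ is non-decreasing and $\{U=1\}$ is closed, $d(1-)=d(1)$.

By Lemma \ref{lem:int} we have $U(0,q)\le1+Cq\le1+C\sqrt q$. Together with $p^{\pi'}(t,-\delta)\le e^{\ell(\pi')+\rho t}$, this gives
\[
U\big(0,p^{\pi'}(t,-\delta)\big)\le\big(1+Ce^{\ell(\pi')/2}\big)e^{\rho t/2}.
\]
Lemma \ref{lem:wait}, with $x=0$ and $r=\rho/2$, shows that $d(\pi')\le\delta$ for all small $\pi'$. Hence $d(0+)=0=d(0)$.

For \eqref{hold}, let $\eta:=\ln(1+c\rho\pi\delta^2)$ and define $q$ by $\ell(q)=\ell(\pi)+\eta+\rho t$. Then $p^{\pi'}(t,-\delta)\le q$. The function $\ln\ell^{-1}$ is concave and has slope $1-\pi$ at $\ell(\pi)$. So Proposition \ref{prop:mono}(i) gives
\[
U\big(d(\pi),p^{\pi'}(t,-\delta)\big)\le q/\pi\le e^{(1-\pi)(\eta+\rho t)}\le e^{\eta}e^{(\rho-\rho\pi)t}.
\]
Now apply Lemma \ref{lem:wait} with $x=d(\pi)$ and $r=\rho\pi$.
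\end{proof}

\subsection{Smoothness of $U$}
As in \cite{DeAE,DeA,DeAP}, we obtain smoothness of $U$ from continuity of the optimal stopping time. Let $\up:=\max\{\pi:d(\pi)=0\}\in[0,1)$ and $T_0:=\inf\{t\ge 0:\XX^x_t=0\}$.

\begin{lemma}\label{lem:reg}
Let $(x,\pi)\in\cO$. Almost surely $\tau_*<\infty$, $\XX^x_{\tau_*}>0$, and $\XX^x-d(\pp)$ takes positive values in every interval $(\tau_*,\tau_*+\eps)$.
\end{lemma}
\begin{proof}
The time $\tau_*$ is finite because $d$ is bounded.

\emph{Step 1}. (\emph{No stopping at zero}.) On the event $\{\XX^x_{\tau_*}=0\}$ we have $\tau_*\ge T_0>0$ and $0<\pp_{\tau_*}\le\up$. So we may assume $\up>0$ and define
\[
Y_t:=\ell(\pp_t)-\ell(\up)-\hat\mu\XX^x_t=Y_0+\hat\mu A^x_t+\kappa t .
\]
For $t<\tau_*$ we have $\XX^x_t<d(\pp_t)$, and hence $Y_t>0$ by \eqref{lip}. On our event $Y_{\tau_*}\le0$. Thus $Y_0>0$, and $\XX^x$ vanishes at the first zero of $Y$. This is impossible if $\kappa\ge0$, because $Y$ is then non-decreasing.

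Let $\kappa<0$. Then $Y_{T_0}=Y_0+\kappa T_0$ has a density. By the strong Markov property at $T_0$, it suffices to show the following for a.e.\ $a>0$: almost surely, $\XX^0$ does not vanish when $\hat\mu M_t+\kappa t$ first reaches $-a$. The running minimum of $\hat\mu M_t+\kappa t$ is Lipschitz in $t$. It therefore maps the Lebesgue-null set $\{t:\XX^0_t=0\}$ to a null set of levels, and Fubini's theorem gives the claim.

\emph{Step 2}. (\emph{Immediate crossing}.) By Step 1 and the strong Markov property we may start from $x\ge d(\pi)$ with $x>0$. Then $A^x_t=0$ for small $t$. By the law of the iterated logarithm there are times $t\downarrow0$ along which $B_t/\sqrt t\to\infty$. At these times put $\delta:=B_t-t$, so that $\ell(\pp_t)=\ell(\pi)+\hat\mu\delta+(\hat\mu+\kappa)t$. Since $\delta\to0$ and $\delta^2/t\to\infty$, we can eventually apply \eqref{hold}. It gives $d(\pp_t)\le x+\delta<\XX^x_t$.
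\end{proof}

\begin{proposition}\label{prop:C1}
We have $U\in C^1(\cO)$.
\end{proposition}
\begin{proof}
For $a=(x,\pi)\in\cO$ write $g(a,t):=G^\pi(t,B_t+2(M_t-x)^+)$ and $\tau_a:=\tau_*(x,\pi)$. The path $\XX^x-d(\pp)$ depends continuously on $a$, locally uniformly in time. It is negative before $\tau_a$, and by Lemma \ref{lem:reg} it takes positive values immediately afterwards. Hence, for fixed $a$, almost surely $\tau_{a'}\to\tau_a$ as $a'\to a$.

Lemma \ref{lem:reg} also gives $\tau_a\ne T_0$. Since $M<x$ before $T_0$ and $M>x$ after $T_0$, we have $M_{\tau_a}\neq x$ a.s. So $\nabla_ag$ exists and is jointly continuous near $(a,\tau_a)$. By optimality,
\[
\OE\big[g(a',\tau_a)-g(a,\tau_a)\big]\le U(a')-U(a)\le\OE\big[g(a',\tau_{a'})-g(a,\tau_{a'})\big].
\]
The function $g(\cdot,t)$ is Lipschitz with constant $(1+2\hat\mu)\Gamma$. Dominated convergence now shows that $U$ is differentiable, with $\nabla U(a)=\OE[\nabla_ag(a,\tau_a)]$, and that this gradient is continuous.
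\end{proof}

\subsection{The HJB equation}
Let $\cC:=\{(x,\pi)\in\cO:x<d(\pi)\}$ and $s(\pi):=\hat\mu\pi(1-\pi)$. The generator of $(X_t,\pi_t)$ is
\[
\cL f:=\tfrac12f_{xx}+sf_{x\pi}+\tfrac12s^2f_{\pi\pi}+mf_x .
\]

\begin{theorem}\label{thm:HJB}
We have $V\in C(\overline\cO)\cap C^1(\cO)$, with $V_{xx},V_{x\pi}\in C(\cO)$ and $V_{\pi\pi}\in L^\infty_{loc}(\cO)$. On $\cO\setminus\{\pi=\up\}$, a set which contains $\overline\cC\cap\cO$, the function $V$ is $C^2$ and satisfies
\[
\max\{(\cL-\rho)V,\ 1-V_x\}=0 .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, Lemma \ref{lem:int} and Proposition \ref{prop:C1}, $V$ is continuous on $\overline\cO$, and the derivatives $V_x=U$, $V_\pi=\int_0^xU_\pi\,d\zeta$, $V_{xx}=U_x$ and $V_{x\pi}=U_\pi$ are continuous on $\cO$. Also $\nabla U=0$ on $\cO\setminus\cC$, where $U$ attains its minimum.

\emph{Step 1}. (\emph{The equation in $\cC$}.) Let $S:=\eps\wedge\inf\{t\ge0:|B_t|=\eps\}$. For starting points in a compact subset of $\cC$ and all small $\eps$, neither a payment under $\DD$ nor default occurs by time $S$. After $S$, the strategy $\DD$ is the barrier strategy from the new position. Hence
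\begin{equation}\label{mean}
V(x,\pi)=\OE\big[G^\pi(S,B_S)\,V\big(x+B_S,p^\pi(S,B_S)\big)\big].
\end{equation}
In terms of $w(x,y):=(1+e^y)V(x,\ell^{-1}(y))$ this reads
\[
w(x,y)=\OE\big[e^{\mu_0B_S-(\rho+\mu_0^2/2)S}\,w(x+B_S,\,y+\hat\mu B_S+\kappa S)\big].
\]
This relation is invariant under translations, so mollifications of $w$ satisfy it too. Thus $V$ is locally a uniform limit of smooth functions that satisfy \eqref{mean} for all small $\eps$. By Dynkin's formula these functions solve $(\cL-\rho)v=0$. So $V$ solves the same equation in $\cC$ in the sense of distributions, that is,
\[
V_{\pi\pi}=H:=2s^{-2}\big(\rho V-mU-\tfrac12U_x-sU_\pi\big)\qquad\text{in $\cC$}.
\]
Since $H\in C(\cO)$, we conclude that $V\in C^2(\cC)$.

\emph{Step 2}. (\emph{The derivative $V_{\pi\pi}$}.) Let $\up<\pi<\pi'<1$ and $x_1:=x\wedge d(\pi)>0$. We apply Step 1 on the segments $\{x_2\}\times[\pi,\pi']\subset\cC$ and let $x_2\uparrow x_1$. Using also $U_\pi=0$ outside $\cC$, we get
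\[
V_\pi(x,\pi')-V_\pi(x,\pi)=\int_\pi^{\pi'}H(x_1,q)\,dq+\int_{x_1}^{x\wedge d(\pi')}U_\pi(\zeta,\pi')\,d\zeta .
\]
The last integral vanishes if $x\le d(\pi)$. Otherwise it is $o(\pi'-\pi)$ as $\pi'\downarrow\pi$, by \eqref{lip} and $U_\pi(d(\pi),\pi)=0$. So $V_\pi(x,\cdot)$ has a continuous right derivative on $(\up,1)$, and is therefore $C^1$ there. We obtain the formula of \cite[Prop.~6.2]{DeA},
\[
V_{\pi\pi}(x,\pi)=H(x\wedge d(\pi),\pi)\qquad\text{for $\pi>\up$}.
\]
For $\pi\le\up$ we have $V(x,\pi)=x$. Since $V_\pi$ is continuous and $\nabla U$ is bounded, it follows that $V_{\pi\pi}\in L^\infty_{loc}(\cO)$ and that $V$ is $C^2$ off the line $\pi=\up$.

\emph{Step 3}. (\emph{The inequality}.) In $\cC$ we have $V_x>1$ and $(\cL-\rho)V=0$. Outside $\cC$ we have $V_x=1$, and we must show that $(\cL-\rho)V\le0$. For $\pi>\up$, Step 2 gives $(\cL-\rho)V=-\rho(x-d(\pi))\le0$. For $\pi<\up$ we have $(\cL-\rho)V=m(\pi)-\rho x$, so it suffices to show that $m(\pi)\le0$. Jensen's inequality gives $G^\pi(t,z)\ge e^{m(\pi)z-Ct}\ge1+m(\pi)z-Ct$, with $C=\rho+\hat\mu^2/2$. Hence
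\[
1=U(0,\pi)\ge\OE\big[G^\pi(t,Z^0_t)\big]\ge1+2m(\pi)\sqrt t\;\OE[M_1]-Ct .
\]
Letting $t\downarrow0$ gives $m(\pi)\le0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFG} E.~Bandini, T.~De Angelis, G.~Ferrari, F.~Gozzi, \emph{Optimal dividend payout under stochastic discounting}, Math.\ Finance 32 (2022). arXiv:2005.11538.

\bibitem{BC} J.~Bather, H.~Chernoff, \emph{Sequential decisions in the control of a spaceship}, Proc.\ Fifth Berkeley Symp.\ Math.\ Statist.\ Probab., Vol.~3 (1967), 181--207.

\bibitem{DeA} T.~De Angelis, \emph{Optimal dividends with partial information and stopping of a degenerate reflecting diffusion}, Finance Stoch.\ 24 (2020), 71--123. arXiv:1805.12035.

\bibitem{DeAE} T.~De Angelis, E.~Ekstr\"om, \emph{The dividend problem with a finite horizon}, Ann.\ Appl.\ Probab.\ 27 (2017), 3525--3546.

\bibitem{DEO} T.~De Angelis, E.~Ekstr\"om, M.~Olofsson, \emph{The maximality principle in singular control with absorption and its applications to the dividend problem}, arXiv:2206.11534.

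\bibitem{DeAP} T.~De Angelis, G.~Peskir, \emph{Global $C^1$ regularity of the value function in optimal stopping problems}, Ann.\ Appl.\ Probab.\ 30 (2020), 1007--1031.

\bibitem{DV} J.-P.~D\'ecamps, S.~Villeneuve, \emph{Learning about profitability and dynamic cash management}, J.\ Econom.\ Theory 205 (2022), 105522. See also their working paper \emph{Integrating profitability prospects and cash management} (2015).

\bibitem{DF} P.~Diaconis, J.~A.~Fill, \emph{Strong stationary times via a new form of duality}, Ann.\ Probab.\ 18 (1990), 1483--1522.

\bibitem{ElKK} N.~El Karoui, I.~Karatzas, \emph{Probabilistic aspects of finite-fuel, reflected follower problems}, Acta Appl.\ Math.\ 11 (1988), 223--258.

\bibitem{HMO} B.~M.~Hambly, J.~B.~Martin, N.~O'Connell, \emph{Pitman's $2M-X$ theorem for skip-free random walks with Markovian increments}, Electron.\ Commun.\ Probab.\ 6 (2001), 73--77.

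\bibitem{HW} J.~M.~Harrison, R.~J.~Williams, \emph{On the quasireversibility of a multiclass Brownian service station}, Ann.\ Probab.\ 18 (1990), 1249--1268.

\bibitem{JS} M.~Jeanblanc-Picqu\'e, A.~N.~Shiryaev, \emph{Optimization of the flow of dividends}, Russian Math.\ Surveys 50 (1995), 257--277.

\bibitem{KS84} I.~Karatzas, S.~E.~Shreve, \emph{Connections between optimal stopping and singular stochastic control I. Monotone follower problems}, SIAM J.\ Control Optim.\ 22 (1984), 856--877.

\bibitem{KS} I.~Karatzas, S.~E.~Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{OY} N.~O'Connell, M.~Yor, \emph{Brownian analogues of Burke's theorem}, Stochastic Process.\ Appl.\ 96 (2001), 285--304.

\bibitem{PS} G.~Peskir, A.~N.~Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, 2006.

\bibitem{Pi} J.~W.~Pitman, \emph{One-dimensional Brownian motion and the three-dimensional Bessel process}, Adv.\ Appl.\ Probab.\ 7 (1975), 511--526.

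\bibitem{RS} R.~Radner, L.~Shepp, \emph{Risk vs.\ profit potential: a model for corporate strategy}, J.\ Econom.\ Dynam.\ Control 20 (1996), 1373--1393.

\bibitem{Re} E.~Reich, \emph{Waiting times when queues are in tandem}, Ann.\ Math.\ Statist.\ 28 (1957), 768--773.

\bibitem{RP} L.~C.~G.~Rogers, J.~W.~Pitman, \emph{Markov functions}, Ann.\ Probab.\ 9 (1981), 573--582.

\bibitem{Sh} A.~N.~Shiryaev, \emph{Optimal Stopping Rules}, Springer, 1978.

\end{thebibliography}

\end{document}
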